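\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cW{\mathcal W}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\GL{{\rm GL}}

\begin{document}

\title{On the structure of $(r-2)$--dual line covers of finite projective and symplectic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cL$ be a set of lines of $\PG(r,q)$ covering every point exactly $m$ times, and let $\bar\cL$ be the union of these lines extended to $\PG(r,q^2)$. Cossidente and Pavese gave a numerical criterion for $\bar\cL$ to be a two--character set. We replace it by a structural one.

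For $r\ge7$ and $m\le q$, we prove that $\bar\cL$ is a two--character set if and only if $\cL$ is a disjoint union of $m$ Desarguesian line spreads. The bound on $m$ is best possible. The same holds for $r=5$ and $m\le2$. For arbitrary $m$ we describe all such covers when $q^{r+1}\ge4(m(q^2-q)+q+1)^3$, and we show that they exist whenever the obvious divisibility condition holds. Finally, for all $r\ge5$ and $m\le q$, we classify the $m$--covers of $\cW(r,q)$ that extend to tight sets of $\cH(r,q^2)$ or of $\cW(r,q^2)$.
\end{abstract}

\section{Introduction}

This paper is about sets of lines of a finite projective space that turn into two--character sets over the quadratic extension of the ground field. Our aim is to describe these sets of lines explicitly.

Dimensions are projective, so an $n$--space has $\theta_n=q^n+\dots+q+1$ points. We put $\theta_{-1}=0$. We write $V$ for the vector space underlying $\PG(r,q)$, $r\ge3$, and use the same letter for a subspace of $\PG(r,q)$ and the corresponding subspace of $V$.

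A point set is a {\em two--character set} if its hyperplane sections have only two sizes. A set $\cL$ of lines of $\PG(r,q)$ is an {\em $m$--cover} if each point is on exactly $m$ of them. We assume $0<m<\theta_{r-1}$, except in auxiliary steps. A $1$--cover is a {\em spread}, and two covers are {\em disjoint} if they share no line. The union of the lines of $\cL$, extended to $\PG(r,q^2)$, is denoted by $\bar\cL$.

Cossidente and Pavese \cite{CP} call an $m$--cover {\em $(r-2)$--dual} if the number of its lines in any $(r-2)$--space is
$$
\frac{m\theta_{r-4}}{q+1}\qquad\mbox{or}\qquad\frac{m\theta_{r-4}}{q+1}+q^{r-3}.
$$
Their main theorem says that this happens precisely when $\bar\cL$ is a two--character set. They prove analogous results for tight sets of polar spaces, and show that the line orbits of a Singer group are examples. The criterion does not say which covers satisfy it, nor for which $m$ they exist. For $r=3$ every cover does. For $r>3$, the only classification in projective spaces known to us is due to Kurz \cite{Kurz}, who settled the case $(r,m)=(5,1)$ in his work on divisible additive codes. In polar spaces of rank three, closely related sets of lines are studied by Ihringer and Rodgers \cite{IR}.

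In Section \ref{projective} we attach to an $(r-2)$--dual cover a cover of the dual space. Section \ref{small} contains our main result, Theorem \ref{main}: {\em if $r\ge7$ and $m\le q$, then $\bar\cL$ is a two--character set if and only if $\cL$ is a disjoint union of $m$ Desarguesian spreads.} This is false for $m=q+1$ and every odd $r\ge5$. Covers with $m\le q$ exist only for odd $r$, so the one remaining dimension is $r=5$. There we prove the same statement for $m\le2$. The case $r=5$, $3\le m\le q$, is left open.

In Section \ref{linear} we drop the condition $m\le q$. Using the theory of nets of Bruck \cite{Bruck} and Metsch \cite{Metsch}, we show that if $q^{r+1}\ge4(m(q^2-q)+q+1)^3$, then the $(r-2)$--dual $m$--covers are the disjoint unions of certain covers defined by additive maps. We also find all triples $(r,q,m)$ for which $(r-2)$--dual $m$--covers exist. In Section \ref{symplectic} we obtain the classification for $m\le q$ in symplectic polar spaces, where no dimension $r\ge5$ has to be excluded.

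\section{$(r-2)$--dual covers of $\PG(r,q)$}\label{projective}

We start from the following result.

\begin{theorem}[{\cite[Lemma 2.1, Theorem 2.3]{CP}}]\label{cp}
An $m$--cover $\cL$ of $\PG(r,q)$ has $m\theta_r/(q+1)$ lines, and $m\theta_{r-2}/(q+1)$ of them lie in any given hyperplane. The set $\bar\cL$ is a two--character set if and only if $\cL$ is $(r-2)$--dual. The two characters are then
$$
(q^2-q)\frac{m\theta_{r-2}}{q+1}+\theta_{r-1}\qquad\mbox{and}\qquad(q^2-q)\frac{m\theta_{r-2}}{q+1}+\theta_{r-2}.
$$
\end{theorem}

Let $\cL$ be an $m$--cover. For a subspace $T$, let $x(T)$ be the number of lines of $\cL$ in $T$, and let $x(P,T)$ be the number of these through the point $P$. The letter $\Sigma$ always denotes an $(r-2)$--space. Define rational numbers $\gamma$ and $g(\Sigma)$ by
$$
\gamma=\frac{m\theta_{r-4}}{q+1},\qquad x(\Sigma)=\gamma+q^{r-3}g(\Sigma).
$$
Thus $\cL$ is $(r-2)$--dual exactly when $g$ takes its values in $\{0,1\}$.

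\begin{lemma}\label{flags}
Let $H$ be a hyperplane, $P$ a point of $H$ and $t$ a line. Then
\begin{itemize}
\item[$i)$] $\sum_{P\in\Sigma\subset H}g(\Sigma)=x(P,H)$ and $\sum_{\Sigma\subset H}g(\Sigma)=m$,
\item[$ii)$] $\sum_{\Sigma\supseteq t}g(\Sigma)=\gamma+q^{r-3}x(t)$,
\item[$iii)$] $\sum_\Sigma g(\Sigma)=\sum_\Sigma g(\Sigma)^2=|\cL|$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em i)} There are $\theta_{r-2}$ spaces $\Sigma$ with $P\in\Sigma\subset H$. A line of $H$ lies in $\theta_{r-3}$ of them if it contains $P$, and in $\theta_{r-4}$ otherwise. So the sum of the $x(\Sigma)$ is $\theta_{r-4}x(H)+q^{r-3}x(P,H)$. Since $\theta_{r-4}x(H)=\theta_{r-2}\gamma$, the first identity follows. Summing it over $P\in H$ gives the second.

{\em ii)} Sum the first identity of $i)$ over all pairs $(P,H)$ with $P\in t\subset H$. We get
$$
m\theta_{r-2}+q(q+1)\sum_{\Sigma\supseteq t}g(\Sigma)=(q+1)\left(m\theta_{r-3}+q^{r-2}x(t)\right).
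$$
Now use $(q+1)\theta_{r-3}-\theta_{r-2}=q\theta_{r-4}$.

{\em iii)} Summing the second identity of $i)$ over $H$ gives $\sum g(\Sigma)=|\cL|$. Summing $ii)$ over $t\in\cL$ gives $\sum g(\Sigma)(\gamma+q^{r-3}g(\Sigma))=(\gamma+q^{r-3})|\cL|$.
\end{proof}

If $\cL$ is $(r-2)$--dual, put $\cL^*=\{\Sigma: g(\Sigma)=1\}$. This is a set of lines of the dual space.

\begin{prop}\label{closure}
\begin{itemize}
\item[$i)$] An $m$--cover is $(r-2)$--dual if and only if $g$ is integer valued.
\item[$ii)$] Disjoint unions, differences of nested covers and complements of $(r-2)$--dual covers are $(r-2)$--dual.
\item[$iii)$] If $\cL$ is an $(r-2)$--dual $m$--cover, then $\cL^*$ is an $(r-2)$--dual $m$--cover of the dual space, and $\cL^{**}=\cL$.
\end{itemize}
\end{prop}
\begin{proof}
If $g$ is integer valued, then the terms of $\sum(g(\Sigma)^2-g(\Sigma))=0$ are non--negative, so they all vanish. This proves $i)$. Part $ii)$ follows, since $g$ depends additively on $\cL$ and the set of all lines has $g=1$. Part $iii)$ restates Lemma \ref{flags}, $i)$ and $ii)$.
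\end{proof}

We recall some standard facts on spreads. Fix an irreducible polynomial $f=X^2-\tau X+\nu$ over $\GF(q)$. A linear map $J$ of $V$ with $f(J)=0$ makes $V$ a vector space over $\GF(q^2)$, and the lines $\langle v,Jv\rangle$ form a spread. Such spreads are called {\em Desarguesian}. The spread determines $J$ up to replacing it by $\tau-J$.

Given any spread, call a subspace {\em closed} if it is a union of lines of the spread. For a Desarguesian spread the closed subspaces are the $\GF(q^2)$--subspaces. Hence the span of closed subspaces is closed, and Desarguesian spreads are induced on closed subspaces and on the quotients by them. Every hyperplane contains exactly one closed $(r-2)$--space, and these spaces form a Desarguesian spread of the dual space. An $(r-2)$--space contains $\theta_{r-2}/(q+1)$ or $\theta_{r-4}/(q+1)$ lines of the spread, according as it is closed or not. So Desarguesian spreads are $(r-2)$--dual.

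A spread is {\em geometric} if the span of any two of its lines is closed. For $r\ge5$, every geometric spread of $\PG(r,q)$ is Desarguesian \cite{BC}. Finally, if two spreads of the same space are different, then each has at least $q+1$ lines not in the other. Indeed, a line belonging to only one of them meets $q+1$ lines of the other.

\section{$(r-2)$--dual $m$--covers with $m\le q$}\label{small}

In this section $\cL$ is an $(r-2)$--dual $m$--cover of $\PG(r,q)$ with $r\ge5$ and $1\le m\le q$. Since $q+1$ divides $m\theta_r$, the dimension $r$ is odd. For a multiset of points $Y$ and a subspace $W$, the {\em weight} $Y(W)$ is the sum of the multiplicities of the points of $W$.

Let $T$ be a $k$--space, $1\le k\le r-1$. The points of the quotient by $T$ are the $(k+1)$--spaces $T'\supset T$. We define a multiset $Y_T$ in this quotient by $Y_T(T')=x(T')-x(T)$. For a hyperplane $H\supseteq T$, let $d(T,H)$ be the number of $\Sigma\in\cL^*$ with $T\subseteq\Sigma\subset H$. Summing Lemma \ref{flags}, $i)$, over the points of $T$, we obtain
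\begin{equation}\label{weights}
\begin{aligned}
|Y_T|&=m\theta_k-(q+1)x(T),\\
Y_T(H)&=m\theta_{k-1}+q^kd(T,H)-(q+1)x(T).
\end{aligned}
\end{equation}

\begin{lemma}\label{growth}
If $T$ is a hyperplane of $T'$, then $x(T')\le q^2x(T)+m$. In particular, a plane contains at most $m$ lines of $\cL$.
\end{lemma}
\begin{proof}
By \eqref{weights}, $|Y_T|-Y_T(H)\le mq^k$. Average this over the hyperplanes $H\supseteq T$ not containing $T'$. Every other point of the quotient lies in a fraction $1/q$ of them, so
$$
Y_T(T')+\frac{q-1}{q}\left(|Y_T|-Y_T(T')\right)\le mq^k.
$$
This simplifies to $Y_T(T')\le m+(q^2-1)x(T)$. As $m\le q$, every plane contains a line not in $\cL$, and we may take this line as $T$.
\end{proof}

For a solid $S$, let $c(S)$ be the minimum of $x(\pi)$ over the planes $\pi$ of $S$. We call $S$ {\em full} if $c(S)\ge1$.

\begin{lemma}\label{solids}
Every point of a solid $S$ is on at least $c(S)$ lines of $\cL$ contained in $S$. For every plane $\pi\subset S$,
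$$
q^2c(S)+x(\pi)\le x(S)\le q^2c(S)+m.
$$
In particular, $S$ is full if and only if $x(S)>m$.
\end{lemma}
\begin{proof}
The upper bound comes from Lemma \ref{growth}. For the rest we may assume that $c=c(S)\ge1$. Summing $x(\pi')$ over the planes $\pi'$ of $S$ through a point $P$ gives $x(S)+q\,x(P,S)\ge c\theta_2$. Hence $q\,x(P,S)\ge qc+c-m>q(c-1)$, that is, $x(P,S)\ge c$. The $q^3$ points of $S\setminus\pi$ are therefore covered at least $c$ times, by lines containing $q$ of them each. So $x(S)-x(\pi)\ge q^2c$.
\end{proof}

The next result provides the full solids on which the classification is built.

\begin{prop}\label{planes}
For every plane $\pi$ and every hyperplane $H\supset\pi$, the following sums over solids $S$ satisfy
$$
\sum_{S\supset\pi}c(S)=x(\pi),\qquad\sum_{\pi\subset S\subset H}c(S)\le d(\pi,H).
$$
Moreover, if $t$ is a line not in $\cL$, then $\sum_{S\supset t}c(S)=m$.
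\end{prop}
\begin{proof}
The first two claims are trivial if $x(\pi)=0$, so let $x(\pi)\ge1$. Put
$$
b=m-x(\pi),\qquad e=x(\pi)-\sum_{S\supset\pi}c(S),\qquad Z(S)=Y_\pi(S)-q^2c(S).
$$
Then $0\le b\le q-1$ and $b+e\le q$. By Lemma \ref{solids}, $Z$ is a multiset in the quotient by $\pi$ with multiplicities at most $b$. From \eqref{weights},
$$
|Z|=b\theta_2+q^2e,\qquad Z(H)=b(q+1)+q^2\Big(d(\pi,H)-\sum_{\pi\subset S\subset H}c(S)\Big).
$$
Since $Z(H)\ge0$ and $b(q+1)<q^2$, the last bracket is non--negative. This is the second claim.

If $b=0$, then $Z$ is empty and $e=0$. Let $b\ge1$. Choose a linear form on $V/\pi$ uniformly at random, the zero form included, and write the weight of its kernel as $b(q+1)+q^2u$. As above, $u$ is a non--negative integer. Each point lies in the kernel with probability $1/q$, and these events are pairwise independent. With $z=q^2e+b$ we find
$$
{\mathbb E}\,u=\frac z{q^3},\qquad
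{\rm Var}\,u=\frac{q-1}{q^6}\sum_SZ(S)^2\le\frac{b(q-1)|Z|}{q^6}\le\frac{b(q^4-z)}{q^6},
$$
because $(q-1)|Z|=(b+e)q^3-z$. From $z\ge0$ we get $e\ge0$. From ${\mathbb E}\,u^2\ge{\mathbb E}\,u$ we get $z(q^3-z)\le b(q^4-z)$, that is,
$$
z\,q^2(q-e)\le bq^4.
$$
As $q-e\ge b$, it follows that $q^2e+b=z\le q^2$. Hence $e=0$, which is the first claim.

Finally, if $t\notin\cL$, then $(q+1)\sum_{S\supset t}c(S)=\sum_{\pi\supset t}x(\pi)=m(q+1)$.
\end{proof}

We shall treat the excess of a cover as a minihyper. This idea, and the following lemma, are standard; see \cite{Eisfeld, GS}.

\begin{lemma}\label{minihyper}
Let $0\le s\le q-1$, and let $Y$ be a multiset of $s(q+1)$ points of a projective space of dimension at least $2$, with $Y(H)\equiv s\pmod q$ for every hyperplane $H$. Let $a$ be a line.
\begin{itemize}
\item[$i)$] If $Y(a)>s$, then all points of $a$ belong to $Y$, and $Y-a$ satisfies the same hypotheses with $s-1$ in place of $s$.
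\item[$ii)$] If $Y(a)\le s$, then $Y(H)=s$ for some hyperplane $H\supseteq a$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $Y(H)\ge s$ for all $H$.

{\em i)} If $R\in a$ and $Y(R)=0$, then the hyperplanes meeting $a$ only in $R$ have average weight $(|Y|-Y(a))/q<s$, which is impossible. The congruence for $Y-a$ holds since $|a\cap H|\equiv1\pmod q$.

{\em ii)} The hyperplanes through $a$ have average weight at most $Y(a)+(|Y|-Y(a))/q\le2s<s+q$.
\end{proof}

\subsection{$(r-2)$--dual covers of $\PG(r,q)$, $r\ge7$}

Let $r\ge7$ and put $s=m-1$. For $\ell\in\cL$, let $\cC_\ell$ be the multiset of lines of the quotient by $\ell$ in which $S/\ell$ has multiplicity $c(S)$.

\begin{prop}\label{quotient}
There are a Desarguesian spread $\cD_\ell$ of the quotient by $\ell$ and lines $a_1,\dots,a_s$, not necessarily distinct, such that $\cC_\ell=\cD_\ell+a_1+\dots+a_s$. If a hyperplane of the quotient contains no $a_j$, then its closed subspace of codimension $2$ in the quotient is $\Sigma/\ell$ for some $\Sigma\in\cL^*$.
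\end{prop}
\begin{proof}
We work in the quotient $\Gamma\cong\PG(r-2,q)$, and write $\cC=\cC_\ell$ and $Y=Y_\ell$. By Proposition \ref{planes}, a point $R$ of $\Gamma$ is on $1+Y(R)$ lines of $\cC$, counted with multiplicity. By \eqref{weights},
$$
|Y|=s(q+1),\qquad Y(H)=s+q\,(d(\ell,H)-1),
$$
so Lemma \ref{minihyper} applies to $Y$. Call a hyperplane $H$ {\em good} if $Y(H)=s$. Then exactly one member of $\cL^*$ lies between $\ell$ and $H$. Let $\Sigma_H$ be its image in $\Gamma$, an $(r-4)$--space.

\medskip\noindent
{\em Step 1. If $H$ is good, the lines of $\cC$ in $H$ form a spread of $\Sigma_H$.}

By Proposition \ref{planes}, these lines cover the points of $\Sigma_H$ at most once and cover no other point. If $n$ is their number, then counting incidences in $\Gamma$ and in $H$ gives
$$
(q+1)|\cC|=\theta_{r-2}+s(q+1),\qquad|\cC|+qn=\theta_{r-3}+s.
$$
Hence $(q+1)n=\theta_{r-4}$, as required.

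\medskip\noindent
{\em Step 2. The lines of $\cC$ lying in some good hyperplane are pairwise disjoint.}

Let $h_1\subset H_1$ and $h_2\subset H_2$ be two such lines through a point $R$, where $H_1$, $H_2$ are good. The space $W=\Sigma_{H_1}\cap\Sigma_{H_2}$ contains $R$ and has dimension at least $r-6\ge1$. A point of $W$ not in $Y$ is on a single line of $\cC$. This line belongs to both spreads of Step 1, so it lies in $W$. Thus the lines of $\cC$ in $W$ are pairwise disjoint and leave at most $Y(H_1)=s<q$ points of $W$ uncovered.

Let $W'$ be any hyperplane of $W$. Then $q$ divides $|W\setminus W'|$, and a line of $W$ has $0$ or $q$ points outside $W'$. The number of uncovered points outside $W'$ is therefore a multiple of $q$, hence zero. As $W'$ is arbitrary, every point of $W$ is covered. So $R$ is on a line of $\cC$ contained in $W$, and by Step 1 this line equals both $h_1$ and $h_2$.

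\medskip\noindent
{\em Step 3. $\cC$ is the sum of a spread and of $s$ lines.}

Call a line of $\cC$ {\em special} if it lies in no good hyperplane. By Lemma \ref{minihyper}, all points of a special line belong to $Y$. By Steps 1 and 2, a point $R$ is on at least $Y(R)$ special lines, counted with multiplicity.

Suppose that $j\le s$ distinct special lines have been subtracted from $Y$. Any further special line still has weight at least $q+1-j>s-j$, so it can be subtracted too. Hence there are at most $s$ distinct special lines. A remainder of size $s'(q+1)>0$ is supported on these lines. One of them thus has weight greater than $s'$ and can be subtracted again. We conclude that $Y=a_1+\dots+a_s$, where the $a_j$ are special.

Each special line $a$ has a point $R$ on no other special line. There $Y(R)$ is the multiplicity of $a$ among the $a_j$, and it is at most the multiplicity of $a$ in $\cC$. Hence $\cD=\cC-\sum a_j$ has non--negative multiplicities, and so it is a spread. A hyperplane $H$ is good exactly when it contains no $a_j$. In that case $\Sigma_H$ is closed with respect to $\cD$ and contains all lines of $\cD$ in $H$.

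\medskip\noindent
{\em Step 4. $\cD$ is geometric.}

Let $W=\langle h,h'\rangle$ with $h,h'\in\cD$ distinct. Suppose first that $W$ contains no $a_j$. Given a point $R\notin W$, choose a point outside $W$ on each $a_j$. Some hyperplane through $W$ avoids these points and $R$, since there are at most $q$ points to avoid. So $W$ is an intersection of good hyperplanes $H$, hence of the spaces $\Sigma_H$, and it is closed.

Suppose next that $h$ is disjoint from all the $a_j$. Choose a plane $\rho$ with $h\subset\rho\subset W$ lying in none of the solids $\langle h,a_j\rangle$ different from $W$. The points of $\rho\setminus h$ are on $q^2$ distinct lines $h''\in\cD$. Each solid $\langle h,h''\rangle$ contains $\rho$, so it either equals $W$ or contains no $a_j$. In the latter case it is closed and meets $h'$, so it again equals $W$. Thus $W$ contains $q^2+1$ lines of $\cD$ and is closed.

Finally, let $h\in\cD$ be arbitrary. Each closed solid through $h$ contains $q^2$ further lines of $\cD$, and two such solids have only the line $h$ of $\cD$ in common. Also, $q^2$ divides $|\cD|-1$. So the number of lines of $\cD\setminus\{h\}$ in no closed solid through $h$ is a multiple of $q^2$. By the previous paragraph all these lines meet some $a_j$, so there are at most $s(q+1)<q^2$ of them. Hence there are none.

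Since $r-2\ge5$, the spread $\cD$ is Desarguesian.
\end{proof}

Now apply Proposition \ref{quotient} to $\cL^*$. For every $\Sigma\in\cL^*$ we obtain a Desarguesian spread of the dual of $\Sigma$, and hence a Desarguesian spread $\cD_\Sigma$ of $\Sigma$. We also obtain subspaces $A_1,\dots,A_s$ of codimension $2$ in $\Sigma$ such that every line of $\cD_\Sigma$ not contained in $A_1\cup\dots\cup A_s$ belongs to $\cL$.

\begin{lemma}\label{compatible}
\begin{itemize}
\item[$i)$] $\cD_\Sigma\subseteq\cL$ for every $\Sigma\in\cL^*$.
\item[$ii)$] Let $\ell\in\cL$ and $\ell\subset\Sigma$. Then $\Sigma/\ell$ is closed with respect to $\cD_\ell$ if and only if $\Sigma\in\cL^*$ and $\ell\in\cD_\Sigma$. In this case $\cD_\Sigma/\ell\subseteq\cD_\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $w=\theta_{r-6}/(q+1)\ge1$, and note that $q^2+1-s>m$.

{\em i)} A line $t\in\cD_\Sigma$ lies in $q^2w+1$ closed solids of $\Sigma$, and each $A_j$ contains at most $w$ of them. So at least $q^2+1-s$ of them lie in no $A_j$. Let $S$ be one of these. A line of $\cD_\Sigma$ not in $\cL$ is covered by the $s<q$ spaces $A_j$, so it lies in one of them. Each $S\cap A_j$ contains at most one line of $\cD_\Sigma$. Hence $x(S)\ge q^2+1-s>m$, and $S$ is full. Thus $t$ lies in more than $m$ full solids, and $t\in\cL$ by Proposition \ref{planes}.

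{\em ii)} Let $\Sigma\in\cL^*$ and $\ell\in\cD_\Sigma$. By $i)$, the spread $\cE=\cD_\Sigma/\ell$ consists of $q^2w+1$ lines of $\cC_\ell$. All but at most $s$ of them belong to $\cD_\ell$. A hyperplane of $\Sigma/\ell$ contains only $w$ lines of $\cE$, so $\cE\cap\cD_\ell$ spans $\Sigma/\ell$, which is therefore closed. The two spreads of $\Sigma/\ell$ differ in at most $s$ lines, so they coincide.

For the converse, let $\Sigma/\ell$ be closed. Part $i)$ applied to $\cL^*$ gives $\Sigma\in\cL^*$. Passing to $\cL^*$ interchanges the conditions ``$\ell\in\cD_\Sigma$'' and ``$\Sigma/\ell$ is closed''. So the implication just proved, applied to $\cL^*$, gives $\ell\in\cD_\Sigma$.
\end{proof}

\begin{theorem}\label{main}
Let $\cL$ be an $m$--cover of $\PG(r,q)$, where $r\ge7$ and $m\le q$. Then $\bar\cL$ is a two--character set of $\PG(r,q^2)$ if and only if $\cL$ is the disjoint union of $m$ Desarguesian spreads.
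\end{theorem}
\begin{proof}
A disjoint union of Desarguesian spreads is $(r-2)$--dual by Proposition \ref{closure}. By the same proposition, Theorem \ref{cp} and induction on $m$, it remains to show that an $(r-2)$--dual $m$--cover $\cL$ contains a Desarguesian spread.

Fix $\ell\in\cL$ and a solid $S$ such that $S/\ell\in\cD_\ell$ contains a point not in $Y_\ell$. Then $c(S)=1$, so $x(S)\le q^2+m$. Let $\cF$ be the set of spaces $\Sigma\supset S$ for which $\Sigma/\ell$ is closed. Since $r\ge7$, every point of $\PG(r,q)$ lies in a member of $\cF$.

By Lemma \ref{compatible}, for each $\Sigma\in\cF$ the spread $\cD_\Sigma$ contains $\ell$ and induces on $S$ a spread contained in $\cL$. Two such spreads of $S$ differ in at most $m-1$ lines, so they all coincide. Choose a line $\ell'\ne\ell$ in this spread. For every $\Sigma\in\cF$ we then have
$$
\cD_\Sigma/\ell\subseteq\cD_\ell,\qquad\cD_\Sigma/\ell'\subseteq\cD_{\ell'}.
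$$
Consequently $\cD_\ell$ and $\cD_{\ell'}$ induce the same spread on the quotient by $S$, namely the union of the $\cD_\Sigma/S$.

This quotient has dimension at least $3$. We can therefore choose maps $J_1$ on $V/\ell$ and $J_2$ on $V/\ell'$, annihilated by $f$ and defining $\cD_\ell$ and $\cD_{\ell'}$, that induce the same map on $V/S$. Since $S=\ell\oplus\ell'$, we may identify $V$ with the set of pairs in $V/\ell\times V/\ell'$ whose components have the same image in $V/S$. Then $J=(J_1,J_2)$ is a linear map of $V$ with $f(J)=0$.

Let $\Sigma\in\cF$ and $t\in\cD_\Sigma$. If $t\not\subset S$, then $t=\langle\ell,t\rangle\cap\langle\ell',t\rangle$ is $J$--invariant. If $t\subset S$, take $t'\in\cD_\Sigma$ outside $S$. The solid $\langle t,t'\rangle$ is spanned by two lines of $\cD_\Sigma$ outside $S$, so $t=S\cap\langle t,t'\rangle$ is $J$--invariant as well. The spreads $\cD_\Sigma$, $\Sigma\in\cF$, are contained in $\cL$ and cover all points. Hence $\cL$ contains the Desarguesian spread defined by $J$.
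\end{proof}

The bound $m\le q$ cannot be improved; see Remark \ref{sharp}.

\subsection{$3$--dual covers of $\PG(5,q)$}

For $r=5$ the proof of Proposition \ref{quotient} breaks down, and we obtain only the following. The case $m=1$ is due to Kurz \cite{Kurz}.

\begin{theorem}\label{five}
Let $\cL$ be an $m$--cover of $\PG(5,q)$, $m\le2$. Then $\bar\cL$ is a two--character set if and only if $\cL$ is the disjoint union of $m$ Desarguesian spreads.
\end{theorem}
\begin{proof}
As before, it suffices to find a Desarguesian spread in a $3$--dual cover $\cL$. Here a full solid $S$ has $x(S)=q^2+m$ and $c(S)=1$, and every other solid contains $m$ lines of $\cL$. If $m=1$, this says that $\cL$ is geometric. Let $m=2$.

Let $S$ be full. By Lemmas \ref{solids} and \ref{minihyper}, the multiset $P\mapsto x(P,S)-1$ on $S$ is a line $a(S)$. All lines of $\cL$ meeting $a(S)$ lie in $S$. If $a(S)\notin\cL$, then $a(S)$ lies in a second full solid $S'$ by Proposition \ref{planes}. The lines of $\cL$ in $S'$ through the points of $a(S)$ would give $q+1$ lines in $S\cap S'$, contrary to Lemma \ref{growth}. Hence $a(S)\in\cL$, and the other lines of $\cL$ in $S$ form a spread $\cF(S)$ of $S$.

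For $\ell\in\cL$, the multiset $Y_\ell$ is likewise a line $S_0/\ell$. The solid $S_0$ is full, and it is the only full solid with $a(S_0)=\ell$. By Proposition \ref{planes}, the other full solids through $\ell$ form a spread of the quotient by $\ell$. Write $\ell\sim\ell'$ if $\ell,\ell'\in\cF(S)$ for some $S$. This relation is reflexive and symmetric, and $\cN(\ell)=\{\ell':\ell'\sim\ell\}$ is a spread of $\PG(5,q)$. If $\sim$ is transitive, then $\cN(\ell)$ is geometric and we are done.

Let $M$ be the $0$--$1$ matrix of $\sim$, and let $B$ be the matrix of the relation $\ell\in\cF(S)$. Then $BB^T=q^2I+M$, so $y^TMy\ge-q^2\|y\|^2$ for every real vector $y$.

Join two lines of $\cL$ if they meet. This graph is $(q+1)$--regular, and each spread in $\cL$ contains exactly one end of every edge. So the graph is bipartite, and each $\cN(\ell)$ consists of one colour class from each component. In particular, whether $\ell\sim\ell'$ depends only on the colour classes of $\ell$ and $\ell'$. The graph has no $4$--cycle: its lines would lie in a full solid $S$, where every edge contains $a(S)$. Hence each colour class has at least $\theta_2$ vertices.

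Suppose that $\ell_1\sim\ell_2\sim\ell_3$ but $\ell_1\not\sim\ell_3$. Then these lines lie in three different components. Let $y_j$ take the value $1$ on $\theta_2$ lines in the class of $\ell_j$, the value $-1$ on $\theta_2$ lines in the opposite class, and $0$ elsewhere. Then $y_j^TMy_k$ is $2\theta_2^2$ if $\ell_j\sim\ell_k$, and $-2\theta_2^2$ otherwise. For $y=y_1-y_2+y_3$ we get $y^TMy=-6\theta_2^2=-\theta_2\|y\|^2$, a contradiction.
\end{proof}

\section{$(r-2)$--dual covers of linear type}\label{linear}

In this section $m$ is arbitrary, and we put
$$
N=q^{r+1},\qquad i=m(q^2-q)+q+1.
$$
Fix $\omega\in\GF(q^2)\setminus\GF(q)$, and identify $(v,w)\in V\times V$ with the vector $v+\omega w$ of $V\otimes\GF(q^2)$. Let $D$ be the set of non--zero vectors representing points of $\bar\cL$. Thus a non--zero pair $(v,w)$ is in $D$ if and only if $\langle v,w\rangle$ is a point or a line of $\cL$. We have $|D|=i(N-1)$. The set $D$ is invariant under the action $(v,w)\mapsto(av+bw,cv+dw)$ of $\GL(2,q)$.

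The sums over $D$ of the non--trivial additive characters are the numbers $q^2|\Pi\cap\bar\cL|-|\bar\cL|$, where $\Pi$ is a hyperplane of $\PG(r,q^2)$; see \cite{CK}. By Theorem \ref{cp}, $\bar\cL$ is a two--character set if and only if all these sums lie in $\{-i,N-i\}$.

\begin{defin}
Let $A:V\to V$ be an additive map such that $v$ and $Av$ are linearly independent for all $v\ne0$. Suppose that, for all $a,b,c,d\in\GF(q)$, the map $v\mapsto A(av+bAv)-cv-dAv$ is zero or bijective. Then $\cL_A=\{\langle v,Av\rangle:v\ne0\}$ is called a {\em cover of linear type}.
\end{defin}

The last condition says that the images under $\GL(2,q)$ of the graph $U$ of $A$ coincide or meet trivially; for singular matrices it holds automatically. The non--zero elements of these images are the ordered bases of the lines of $\cL_A$, and each image is again the graph of an additive map.

The $2\times2$ matrices mapping $U$ into itself form a ring whose non--zero elements are invertible, hence a field $K$. So each $v\ne0$ is the first vector of $|\GL(2,q)|/(|K|-1)$ of these bases. As every line through $\langle v\rangle$ accounts for $q^2-q$ of them, $\cL_A$ is indeed an $m$--cover, with $m=(q^2-1)/(|K|-1)$.

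A Desarguesian spread is of linear type, with $A=J$. Any linear map $A$ without eigenvalues in $\GF(q^2)$ gives a $(q+1)$--cover of linear type. The line orbits of a Singer group are of these two kinds.

The next lemma is a translation--invariant case of the theorems of Bruck \cite{Bruck} and Metsch \cite{Metsch} on graphs with the parameters of a net. Metsch's method gives a better constant. We include a short proof of the version we need.

\begin{lemma}\label{net}
Let $G$ be an abelian $p$--group of order $N^2$, with $N$ a power of $p$. Let $D=-D$ be a set of $i(N-1)$ non--zero elements of $G$ whose non--trivial character sums lie in $\{-i,N-i\}$. If $N\ge4i^3$, then $D\cup\{0\}$ is the union of $i$ subgroups of order $N$ meeting pairwise trivially, and it contains no other subgroup of order $N$.
\end{lemma}
\begin{proof}
Let $i\ge1$. The Cayley graph of $D$ is strongly regular with parameters
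$$
k=i(N-1),\qquad\mu=i(i-1),\qquad\lambda=\mu+\delta,\quad\mbox{where }\delta=N-2i.
$$
The hypothesis gives $4k\mu\le N^2-4i^2N<\delta^2$.

At most $k^2\mu$ triples $(a,b,b')\in D^3$ have $b,b'$ distinct, non--adjacent and both adjacent to $a$. So for some $a\in D$ the set $\Lambda$ of common neighbours of $0$ and $a$ contains at most $k\mu$ ordered non--adjacent pairs. Let $C$ consist of the vertices of $\Lambda$ that are non--adjacent to fewer than $\delta/2$ other vertices of $\Lambda$. Two non--adjacent vertices of $C$ would have more than $\mu$ common neighbours, so $C$ is a clique. Moreover $|\Lambda\setminus C|\le2k\mu/\delta<\delta/2$. Hence there is a maximal clique $U\ni0$ with $|U|>(\lambda+\mu)/2+2$.

For $0\ne u\in U$, both $U$ and $u-U$ are maximal cliques containing $0$ and $u$. Their union has at most $\lambda+2$ vertices, so they share more than $\mu$. Their union is then a clique, whence $u-U=U$. It follows that $U$ is a subgroup. Since $N/2<|U|\le\lambda+2<2N$, its order is $N$.

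The non--trivial character sums of $D\setminus U$ have the form $-(i-1)+Ng_\chi$ with integers $g_\chi$. The orthogonality relations give $\sum g_\chi=\sum g_\chi^2=(i-1)(N-1)$, so $g_\chi\in\{0,1\}$. By induction on $i$, we obtain the required subgroups $U_1,\dots,U_i$.

Let $U'\subseteq D\cup\{0\}$ be a further subgroup of order $N$. For $u\in U'\setminus U_j$, the elements of $u+(U'\cap U_j)$ lie in different subgroups $U_l$ with $l\ne j$. So $|U'\cap U_j|\le i-1$ for all $j$, and $N\le1+i(i-2)$, a contradiction.
\end{proof}

\begin{theorem}\label{large}
Let $\cL$ be an $m$--cover of $\PG(r,q)$. If $\cL$ is a disjoint union of covers of linear type, then $\bar\cL$ is a two--character set. The converse holds whenever
$$
q^{r+1}\ge4\left(m(q^2-q)+q+1\right)^3.
$$
\end{theorem}
\begin{proof}
The linearly dependent pairs $(v,w)$ form the union of the $q+1$ subgroups $\{(av,bv):v\in V\}$ of order $N$, where $(a:b)\in\PG(1,q)$. So if $\cL$ is a disjoint union of covers of linear type, then $D\cup\{0\}$ is a union of $i$ subgroups of order $N$ meeting pairwise trivially. A non--trivial character is trivial on at most one of them, so its sum over $D$ is $-i$ or $N-i$.

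Conversely, let $\bar\cL$ be a two--character set and apply Lemma \ref{net}. By uniqueness, the $q+1$ subgroups above are among the $U_j$, and $\GL(2,q)$ permutes the remaining ones. Each of these consists of $0$ and of independent pairs, so it is the graph of an additive map $A$. Its images under $\GL(2,q)$ coincide or meet trivially, so $\cL_A$ is a cover of linear type. The orbits of $\GL(2,q)$ on these subgroups give the required partition of $\cL$.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{main} fails for $m=q+1$ in every odd dimension. Let $r\ge5$, and let $A=A_1\oplus A_2$ be linear, where $A_1$ and $A_2$ have irreducible characteristic polynomials of degrees $3$ and $r-2$. Then $\cL_A$ is an $(r-2)$--dual $(q+1)$--cover. Each of its lines meeting the plane on which $A_1$ acts is contained in that plane. So $\cL_A$ contains no spread at all.
\end{remark}

\begin{remark}
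Some hypothesis is needed in Theorem \ref{large}. Let $r=2n-1\ge5$, and let $\cL$ consist of the lines contained in the members of a non--Desarguesian $(n-1)$--spread $\cF$. Then $\bar\cL$ is a union of disjoint $(n-1)$--spaces, hence a two--character set, and $N=(i-1)^2$. If $\cL$ were a union of covers of linear type, the additive maps preserving every member of $\cF$ would act transitively on the non--zero vectors of a member. The kernel of $\cF$ would have order $q^n$, and $\cF$ would be Desarguesian. So the exponent $3$ cannot be lowered below $2$. We do not know its best value.
\end{remark}

\subsection{$(r-2)$--dual $m$--covers for all admissible $m$}

For $r$ even, every line orbit of a Singer group is a $(q+1)$--cover. For $r$ odd, one orbit is a Desarguesian spread, and the other $o=(\theta_{r-1}-1)/(q+1)$ orbits are $(q+1)$--covers \cite{Drudge}. We call the latter {\em long}. All these orbits are $(r-2)$--dual \cite[Lemma 2.4]{CP}. Their unions give only values $m\equiv0,1\pmod{q+1}$.

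\begin{theorem}\label{existence}
Let $r\ge3$ and $0<m<\theta_{r-1}$. An $(r-2)$--dual $m$--cover of $\PG(r,q)$ exists if and only if $r$ is odd or $q+1$ divides $m$.
\end{theorem}
\begin{proof}
The condition says that $m\theta_r/(q+1)$ is an integer, so it is necessary. For $r=3$, take $m$ spreads from a partition of all lines into spreads \cite{Denniston}. In view of the Singer orbits, we may now assume that $r=2n-1\ge5$ and $m=j+a(q+1)$, with $2\le j\le q$ and $0\le a\le o-1$.

Let $V=\GF(q^n)^2$ and $\GF(q^n)=\GF(q)(\xi)$. For $u\in\GF(q)\xi$ put
$$
J_u=\begin{pmatrix}u&-f(u)\\1&\tau-u\end{pmatrix}.
$$
Then $f(J_u)=0$, so $J_u$ defines a Desarguesian spread $\cD_u$. For $\alpha,\beta\in\GF(q)$ we compute
$$
\det(J_{u'}-\alpha I-\beta J_u)=\alpha^2-\tau\alpha(1-\beta)+\nu(1-\beta)^2-\beta(u-u')^2.
$$
Let $u\ne u'$. If $\beta=0$, this equals $f(\alpha)\ne0$. If $\beta\ne0$, it is non--zero because $(u-u')^2\notin\GF(q)$. Hence the $q$ spreads $\cD_u$ are pairwise disjoint.

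Identify $V$ with $\GF(q^{2n})$ as a vector space over $\GF(q^n)$, and take the corresponding Singer group. If $n$ is odd, $f$ remains irreducible over $\GF(q^n)$, so we can arrange that $\cD_0$ is the short orbit. Put $\epsilon=1$ if $n$ is odd, and $\epsilon=0$ otherwise.

The subgroup $\GF(q^n)^*/\GF(q)^*$ of the Singer group fixes every $\cD_u$ and acts semiregularly on each long orbit. Therefore $\cD_u$ meets at most
$$
R=\frac{|\cD_u|}{\theta_{n-1}}=\frac{q^n+1}{q+1}
$$
long orbits. Take $j$ of the spreads, including $\cD_0$, and add $a$ long orbits disjoint from them. This gives an $(r-2)$--dual $m$--cover provided that $a\le o-(j-\epsilon)R$.

Put $j'=q+2-j$ and $a'=o-1-a$, so that $\theta_{r-1}-m=j'+a'(q+1)$. By taking complements, we also succeed if $a'\le o-(j'-\epsilon)R$. If both inequalities failed, adding them would give
$$
(q+2-2\epsilon)R>o+1\ge q^{2n-3}+1.
$$
For odd $n\ge3$ the left side is less than $q^n+1$. For even $n\ge4$ it is at most $2q^n$. Both cases are contradictory.
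\end{proof}

\section{$(r-2)$--dual covers of symplectic type}\label{symplectic}

Let $\cW(r,q)$ be the polar space of a non--degenerate alternating form $b$ on $V$, with polarity $\perp$. An $m$--cover {\em of $\cW(r,q)$} is one consisting of totally isotropic lines. The extended lines of $\cW(r,q)$ lie in $\cW(r,q^2)$, and their union is a Hermitian variety $\cH(r,q^2)$.

Following \cite{CP}, an $m$--cover $\cL$ of $\cW(r,q)$ is {\em $(r-2)$--dual of symplectic type} if $x(t^\perp)=\gamma+q^{r-3}x(t)$ for all lines $t$. By \cite[Theorems 3.2 and 3.5]{CP}, this is equivalent to $\bar\cL$ being a tight set of $\cH(r,q^2)$, and also to $\bar\cL$ being a tight set of $\cW(r,q^2)$. Such a cover is $(r-2)$--dual \cite[Corollary 3.3]{CP}.

\begin{theorem}\label{tight}
Let $\cL$ be an $m$--cover of $\cW(r,q)$, where $r\ge5$ and $m\le q$. Then $\bar\cL$ is a tight set of $\cH(r,q^2)$, or of $\cW(r,q^2)$, if and only if $\cL$ is the disjoint union of $m$ Desarguesian spreads of $\cW(r,q)$. This can happen only if $r\equiv3\pmod4$.
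\end{theorem}
\begin{proof}
Let $\cL$ be of symplectic type. If $r=5$ and $\ell\in\cL$, then all $m+q^2$ lines of $\cL$ in $\ell^\perp$ meet $\ell$. So $m+q^2\le1+(q+1)(m-1)$, that is, $m\ge q+1$; compare \cite{IR}. Hence $r\ge7$, and Theorem \ref{main} applies.

Conversely, let $J$ define a Desarguesian spread of $\cW(r,q)$. From $b(v,Jv)=0$ for all $v$ we get $b(Ju,v)=b(u,Jv)$. Hence $t^\perp$ is closed if and only if $t$ is, and the spread is of symplectic type. This property passes to disjoint unions.

Moreover, $b$ is the trace of a non--degenerate $\GF(q^2)$--bilinear form on $V$. This form is alternating because the lines of the spread are totally isotropic. So $(r+1)/2$ is even.
\end{proof}

\begin{remark}
The bound on $m$ cannot be raised in Theorem \ref{tight} either. For $q$ even, the lines of the split Cayley hexagon form a $(q+1)$--cover of $\cW(5,q)$ of symplectic type \cite{CP}, whereas $\cW(5,q)$ has no Desarguesian line spread.
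\end{remark}

\end{document}
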